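\documentclass[11pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsfonts,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\bbE}{\mathbb{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{On the Exact Capacity Scaling Law of Extended Wireless Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a wireless network in which $n$ randomly placed nodes are paired at random, the path loss exponent is $\alpha>2$, and the channel phases are independent and either fixed or fast varying. Hierarchical cooperation identifies the exponent of the capacity of this network. It loses a constant factor at every level of the hierarchy, however, and its optimized throughput falls short of the known upper bounds by a factor $e^{\Theta(\sqrt{\log n})}$. We propose a compress and forward strategy whose losses add over the levels instead of multiplying, and have a bounded sum. Together with a sharper evaluation of the cut-set bound, this strategy shows that the capacity of the extended network is $\Theta(n^{2-\alpha/2})$ for $2<\alpha<3$, with no logarithmic or subpolynomial factor. For the dense network it achieves a throughput of order $n/\log n$ for every $\alpha>2$, which is within a factor of order $\log^2 n$ of the upper bound. Only the destinations use channel state information.
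\end{abstract}

\section{Introduction}
We consider $n$ nodes placed at random in a square. Every node has a message for another node, and every node may relay for the others. The problem is to find how the total throughput grows with $n$. In the \emph{dense} network the area is fixed. In the \emph{extended} network the area grows in proportion to $n$, so that long range communication is limited by power.

The problem was posed by Gupta and Kumar \cite{GK}. Multihop routing achieves a throughput of order $\sqrt n$ \cite{GK,FDTT}, and for the extended network this is essentially optimal when the path loss exponent $\alpha$ is large \cite{XK}. Cooperation does better when $\alpha$ is small. Following the work of Aeron and Saligrama \cite{AS} on the dense network, \"Ozg\"ur, L\'ev\^eque and Tse \cite{OLT} introduced hierarchical cooperation. They proved that for every $\epsilon>0$ it achieves $n^{1-\epsilon}$ in the dense network. For the extended network with $2\le\alpha<3$, they proved that the capacity lies between $n^{2-\alpha/2-\epsilon}$ and $n^{2-\alpha/2+\epsilon}$. The exponents for other power levels were found in \cite{OJTL}.

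The $\epsilon$ in the lower bound reflects a real loss of the scheme. Each level of the hierarchy multiplies the traffic passed to the next level by a constant larger than one. With the best number of levels, the throughput carries a factor $e^{-\Theta(\sqrt{\log n})}$ \cite{GXS}. The scheme of Niesen, Gupta and Shah \cite{NGS} has a similar loss, and their upper bound has a polylogarithmic excess. The refinements of Hong and Caire \cite{HC} reduce the constant lost per level but do not remove it. For the dense network with fast fading and global channel state information (CSI) at the transmitters, Niesen \cite{Niesen} avoided the loss by ergodic interference alignment. That method does not apply to fixed channels, and it does not provide the array gain needed in the extended network. To our knowledge, the order of the capacity of the extended network with $2<\alpha<3$ has remained open, for both fixed and fast varying channels.

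In this paper we determine this order. Tools similar to ours appear in the analysis of the two-way relay channel by Vaze and Heath \cite{VH}. They obtain a capacity scaling law by matching to the conjugate channels of many relays. They also use compress and forward (CF) \cite{CEG}, with Gaussian quantization noise whose variance is set by the rate at which the relay can forward. In their CF analysis, which follows \cite{YE}, the rate is governed by an expression of the form $\log\frac{L_1L_2}{L_1+L_2}$, where $\log L_1$ and $\log L_2$ are the values of the two cuts. They need only that this is within a constant of the smaller cut. The same expression shows that the loss is at most $1/\sigma$ when $L_1\ge\sigma L_2$. A relay that quantizes well above its noise level is therefore almost lossless.

Our strategy has a similar property along a chain of about $\log n$ shrinking clusters that ends at the destination. No node decodes along the way, and conjugate matching supplies the array gain of each hop. The powers are chosen so that both the quantization losses and the transmit energies are summable along the chain. Hops of very different lengths are scheduled in the same time slot. With per node power $P$ in the unit square, the resulting throughput is of order
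\[
\min\{n^2P,\ n/\log n\}.
\]
We then prove an upper bound of order $n^2P+\sqrt n\log^{3/2}n$ for $2<\alpha<3$. The extended network corresponds to $P\asymp n^{-\alpha/2}$, where the two bounds agree up to a constant.

Several ingredients come from earlier work. A recursion that cooperates only on the receiving side appears in \cite{OL}, and quantize-map-and-forward \cite{ADT} was used within hierarchical cooperation in \cite{HC}. Coarse quantization was used to reduce the gap to the cut-set bound in diamond networks \cite{CO} and layered networks \cite{KOE}. We use noisy network coding \cite{LKEC} as the coding theorem, and the two phase routing of Valiant and Brebner \cite{VB}. The upper bound follows the outline of \cite{OLT}. Our contributions are the chain construction, the power control and schedule that keep its total loss bounded, and the decomposition that removes the logarithms from the upper bound.

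{\it Notation:} Logarithms are natural. The superscript $*$ denotes conjugate transpose. We write $\|\cdot\|$ for the Euclidean or spectral norm, and $\|\cdot\|_F$ for the Frobenius norm. The letters $c$ and $C$ denote positive constants that depend only on $\alpha$ and may change from line to line. We write $a\asymp b$ if $cb\le a\le Cb$. An event holds with high probability (w.h.p.) if its probability tends to one as $n\to\infty$. Throughout, $n$ is sufficiently large.

{\it Organization:} Section \ref{sec:sys} gives the model and the regularity properties that we use. Section \ref{sec:cf} presents the CF strategy and its throughput. Section \ref{sec:ub} derives the upper bound and the scaling law. Section \ref{sec:conc} concludes.

\section{System and Channel Model}\label{sec:sys}
\subsection{System Model}
The $n$ nodes are placed independently and uniformly in the unit square. An independent uniformly random permutation assigns a destination to each node. Every node has a single antenna and an average power constraint $P=P(n)$, with $0<P\le n$.

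A transmitted symbol may depend on the node's own message, on its past received symbols, and on all past and future channel coefficients. Let $R$ be the supremum of the rates that all $n$ sources can achieve simultaneously with vanishing error probability as the block length grows. The capacity is $T(n):=nR$. The upper bound allows full-duplex nodes, while our strategy needs only half-duplex nodes.

The dense network has constant $P$. The extended network has area $n$ and a constant power $P_0$. After rescaling to the unit square, it is the case $P=P_0n^{-\alpha/2}$.

\subsection{Channel and Signal Model}
In slot $t$, node $j$ receives
\[
y_j[t]=\sum_{i\ne j}h_{ji}[t]x_i[t]+z_j[t],\qquad
h_{ji}[t]=r_{ji}^{-\alpha/2}e^{\sqrt{-1}\,\phi_{ji}[t]} .
\]
Here $r_{ji}$ is the distance between the nodes, $\alpha>2$, and the $z_j[t]$ are independent ${\cal CN}(0,1)$ variables. The phases are uniform on $[0,2\pi)$ and independent across pairs $(j,i)$. Under \emph{slow fading} they are drawn once and remain fixed. Under \emph{fast fading} they are drawn independently in every slot. All our results hold in both cases.

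A \emph{cell of level $\ell$} is one of the $4^\ell$ dyadic squares of side $L_\ell:=2^{-\ell}$. Its expected number of nodes is $m_\ell:=nL_\ell^2$. Two cells of the same level are \emph{separated} if their closures are disjoint. We write $\bH(A,A')$ for the channel matrix from the nodes of $A'$ to the nodes of $A$. Let $D$ be the largest integer with $m_{D+2}\ge100\log n$, so that
\[
D\asymp\log n,\qquad m_D\asymp\log n .
\]
The placement is \emph{regular} if every cell of level $\ell\le D+2$ contains between $m_\ell/2$ and $2m_\ell$ nodes, and no two nodes are closer than $n^{-2}$. The phases of a slot are \emph{regular} if
\begin{equation}\label{eq:reg}
\|\bH(A,A')\|^2\le C_0\,m_\ell\,\dist(A,A')^{-\alpha}
\end{equation}
for all separated cells $A,A'$ of each level $\ell\le D+2$. The constant $C_0$ is given by the next lemma.

\begin{lemma}\label{lem:reg}
The placement is regular w.h.p. There is an absolute constant $C_0$ such that, for every regular placement, the phases of a slot are regular with probability at least $1-n^{-10}$.
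\end{lemma}
\begin{IEEEproof}
There are at most $n$ cells of level at most $D+2$. By the Chernoff bound, each violates its occupancy condition with probability at most $2e^{-m_\ell/8}\le2n^{-12}$. Two nodes are closer than $n^{-2}$ with probability at most $\binom n2\pi n^{-4}$.

A real $a\times b$ matrix with independent zero mean entries bounded by $K$ has norm at most $C'K(\sqrt a+\sqrt b+u)$ with probability at least $1-2e^{-u^2}$, where $C'$ is absolute \cite[Theorem 4.4.5]{Ver}. Apply this to the real and imaginary parts of $\bH(A,A')$, with $K=\dist(A,A')^{-\alpha/2}$ and $u=\sqrt{m_\ell}$. Then \eqref{eq:reg} fails with probability at most $4n^{-100}$ for each of at most $n^2$ pairs of cells.
\end{IEEEproof}

From now on the placement is regular. Under slow fading we also assume that the phases are regular.

\section{Compress and Forward Strategy}\label{sec:cf}
We first treat uniform traffic, in which each node has a separate message for every node. The traffic of Section \ref{sec:sys} is reduced to this case at the end of the section. Fix a cell $S$ of level $2$. For now, only the nodes of $S$ are sources.

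\subsection{Relay Chains}
Let $d$ be a node, and let $A_\ell(d)$ be the cell of level $\ell$ containing it. For $0\le\ell\le D$, the cell $A_\ell(d)$ is a $4\times4$ array of cells of level $\ell+2$, and $A_{\ell+1}(d)$ is one of its quadrants. Let $V_\ell(d)$ be the set of nodes in the corner cell of the array that is diagonally opposite to this quadrant.

Put $V_{D+1}(d):=\{d\}$, and let $V_{-2}(d)$ be the set of nodes of $S$. Let $V_{-1}(d)$ be the set of nodes in a cell of level $2$ that is separated from both $S$ and the cell of $V_0(d)$. Such a cell exists, since at most $9+4$ of the $16$ cells are excluded. The \emph{chain} of $d$ is
\[
V_{-2}(d)\to V_{-1}(d)\to V_0(d)\to\cdots\to V_D(d)\to\{d\}.
\]
Its \emph{hop $\ell$} goes from $V_\ell(d)$ to $V_{\ell+1}(d)$. Hops $-2$ and $-1$ are assigned to level $0$: for these two indices, $A_\ell$, $L_\ell$, $m_\ell$ and the powers defined below take their values at $\ell=0$.

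Both ends of hop $\ell$ lie in $A_\ell(d)$, inside two separated cells of side $L_\ell/4$. Let $\bH_\ell$ be the channel matrix of the hop. For $-2\le\ell\le D$ we then have
\begin{equation}\label{eq:hop}
|V_\ell(d)|\asymp m_\ell,\qquad |(\bH_\ell)_{ji}|^2\ge cL_\ell^{-\alpha},\qquad \|\bH_\ell\|^2\le Cm_\ell L_\ell^{-\alpha},
\end{equation}
where the last inequality requires regular phases.

\subsection{Power Control and Schedule}
Let $\delta:=(\alpha-2)/2>0$. Let $s_0\ge1$ be a constant, which is fixed in the proof of Lemma \ref{lem:unif}. Until then, no other constant depends on it. A node that transmits in hop $\ell$ uses power $p_\ell$, and the received power is of order $s_\ell$, where
\begin{equation}\label{eq:power}
p_\ell:=\frac{s_0L_\ell^{\delta}}{n},\qquad s_\ell:=p_\ell m_\ell L_\ell^{-\alpha}=s_0L_\ell^{-\delta}.
\end{equation}
Thus the transmit power decreases geometrically along the chain, while the received power increases geometrically. Define
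\[
g:=\left\lceil\tfrac2\delta\log_2D\right\rceil,\qquad k:=\left\lceil\sqrt{18D/g}\right\rceil,\qquad
\theta:=\frac1{gk^2},\qquad \eta:=k^{-\alpha}+2^{-\delta g}.
\]
Since $g\asymp\log\log n$, $k^2\asymp D/g$ and $\alpha>2$,
\begin{equation}\label{eq:eta}
\theta\asymp\frac1{\log n},\qquad D\eta\to0 .
\end{equation}

The schedule is drawn independently in every slot, using randomness shared by all nodes. We index the cells of each level by their integer coordinates. A slot is of each of the following two types with probability $1/2$.

{\bf Relay slot} - Draw a uniform residue modulo $g$. For each level $\ell\in\{0,\dots,D-1\}$ with this residue, draw an independent uniform offset in $(\mathbb Z/k\mathbb Z)^2$. The cells of level $\ell$ whose index equals the offset modulo $k$ are \emph{candidates}. A candidate is \emph{active} if, for every candidate $A'$ of a coarser level, its ancestor at that level is separated from $A'$. Each active cell of level $\ell$ picks one of its nodes $d$ uniformly and serves hop $\ell$ of the chain of $d$. At level $0$, it picks one of the hops $-2,-1,0$ uniformly.

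{\bf Final slot} - Draw a uniform offset in $(\mathbb Z/2\mathbb Z)^2$. The cells of level $D$ whose index equals the offset modulo $2$ are active. Each picks one of its nodes $d$ uniformly and serves hop $D$ of the chain of $d$.

Active cells are disjoint. Hence no node has two roles in a slot, and at most one hop of each chain is served.

A candidate is blocked by one given coarser level with probability at most $9/k^2$. At most $D/g$ coarser levels share its residue, so it is blocked with probability at most $1/2$. A given cell of level less than $D$ is therefore active with probability between $\theta/4$ and $\theta/2$. The probability $\tau_\ell$ that hop $\ell$ of a given chain is served satisfies
\begin{equation}\label{eq:tau}
\tau_\ell\asymp\frac{\theta}{m_\ell}\quad(-2\le\ell<D),\qquad \tau_D\asymp\frac1{m_D}\asymp\theta .
\end{equation}

Each transmitter $i$ of a served hop $\ell$ has a code symbol $X_i\in\{-1,1\}$. It sends $\sqrt{p_\ell}\,\varepsilon_iX_i$, where $\varepsilon_i$ is a fresh uniform sign from the shared randomness. The signals sent for the other chains are then independent uniform signs, whatever codes those chains use.

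\begin{lemma}\label{lem:int}
Suppose that hop $\ell$ of a chain is served. Given the schedule and the phases, let $\bS$ be the covariance matrix, at the receivers of this hop, of the interference from all other active cells. If $\ell<D$, every diagonal entry of $\bS$ is at most $C\eta s_\ell$, and $\|\bS\|\le C\eta s_\ell$ when the phases are regular. If $\ell=D$, the same bounds hold with $\eta$ replaced by $1$.
\end{lemma}
\begin{IEEEproof}
Let $A,A'$ be separated cells of level $j$. Suppose that some nodes of $A'$ send independent signs with power $p$. Their contribution to the covariance at any set of nodes of $A$ has diagonal entries at most $2pm_j\dist(A,A')^{-\alpha}$. For regular phases, its norm is at most $C_0pm_j\dist(A,A')^{-\alpha}$. It suffices to sum these quantities.

If the indices of $A$ and $A'$ differ by $v\in\mathbb Z^2$, then $\dist(A,A')\ge\|v\|_\infty L_j/2$. Since $\alpha>2$, the sum over all $A'$ separated from $A$ is at most
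\begin{equation}\label{eq:sum}
Cpm_jL_j^{-\alpha}=CpnL_j^{-2\delta}.
\end{equation}
This proves the claim for final slots. If $v$ is restricted to nonzero multiples of $k$, the bound gains a factor $k^{-\alpha}$. In a relay slot, the other cells of the same level therefore contribute at most $Ck^{-\alpha}s_\ell$.

Now consider the active cells of another level $\ell'$. If $\ell\le0$ there are none, so let $\ell>0$ and $j:=\min\{\ell,\ell'\}$. By the activation rule, all transmitters of level $\ell'$ lie in cells of level $j$ that are separated from the cell of level $j$ containing our receivers. By \eqref{eq:power} and \eqref{eq:sum}, they contribute at most
\[
Cs_0L_{\ell'}^{\delta}L_j^{-2\delta}=Cs_\ell2^{-\delta|\ell-\ell'|}.
\]
The difference $\ell-\ell'$ is a nonzero multiple of $g$, so the sum over $\ell'$ is at most $C2^{-\delta g}s_\ell$.
\end{IEEEproof}

\subsection{Achievable Rate}
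We use the noisy network coding theorem \cite[Theorem 1]{LKEC} in the following form. Consider a memoryless network with one destination $d$. Node $j$ has input $X_j$, output $Y_j$ and an independent message of rate $R_j\ge0$. Fix independent inputs and test channels $p(\hat y_j|y_j)$. The rates are achievable if, for every nonempty set $\Omega$ of nodes that excludes $d$,
\begin{equation}\label{eq:nnc}
\sum_{j\in\Omega}R_j<
\underbrace{I(X_\Omega;\hat Y_{\Omega^c},Y_d\,|\,X_{\Omega^c})}_{F(\Omega)}
-\underbrace{I(Y_\Omega;\hat Y_\Omega\,|\,X,\hat Y_{\Omega^c},Y_d)}_{W(\Omega)} ,
\end{equation}
where $X$ denotes all the inputs. As in the Gaussian applications in \cite{LKEC}, continuous outputs are covered by the usual discretization.

\begin{lemma}\label{lem:unif}
Every node of $S$ can send an independent message of rate $c\theta/n$ to every node of the network, simultaneously, while each node uses average power at most $C\theta/n$.
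\end{lemma}
\begin{IEEEproof}
We regard the chain of $d$ as a network of its own, with one channel use per slot. A physical node that occurs in several layers $V_\ell=V_\ell(d)$ counts as a different node in each layer. The input $X_i$ of a node is ignored unless its outgoing hop is served. The output of a relay is its received symbol if its incoming hop is served, and an erasure otherwise. The output of the destination is defined in the same way, and also includes the \emph{state}. The state consists of the schedule, the signs of this chain, and the phases of the slot.

Given the entire past and the current inputs of all chains, the signals sent for other chains are independent uniform signs. They are also independent of the state and the noise. The chain of $d$ is therefore a memoryless network whose law does not depend on the codes of the other chains, and we may apply \eqref{eq:nnc} to each chain separately.

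Take uniform inputs. A relay $j\in V_{\ell+1}$ uses the test channel
\[
\hat Y_j=Y_j+q_j,\qquad q_j\sim{\cal CN}(0,s_\ell),
\]
and leaves erasures unchanged. Fix a nonempty $\Omega$ and put
\[
a_\ell:=\frac{|\Omega\cap V_\ell|}{|V_\ell|},\qquad a_{D+1}=0,\qquad a:=\max_\ell a_\ell>0 .
\]

{\bf Flow across the cut} - The inputs are independent of each other and of the state. Hence $F(\Omega)$ is at least the sum, over $i\in\Omega$, of the mutual information between $X_i$ and the observations in $\Omega^c$, given the state.

Fix a state in which hop $\ell$ is served and the phases are regular. Let $B:=V_{\ell+1}\setminus\Omega$, and suppose that $B$ is nonempty. Let $\hat{\mathbf y}$ be the vector of quantized outputs on $B$, or the received symbol of $d$ if $\ell=D$. By \eqref{eq:hop}, Lemma \ref{lem:int} and $s_\ell\ge1$,
\[
\bigl\|\bbE\{\hat{\mathbf y}\hat{\mathbf y}^*\}\bigr\|\le p_\ell\|\bH_\ell\|^2+\|\bS\|+1+s_\ell\le Cs_\ell .
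\]
For $i\in\Omega\cap V_\ell$, let $\bh$ be the channel vector from $i$ to $B$. Match to this channel by forming $U:=\varepsilon_i\,{\rm Re}(\bh^*\hat{\mathbf y})$. Then
\[
\bbE\{X_iU\}=\sqrt{p_\ell}\,\|\bh\|^2,\qquad \bbE\{U^2\}\le Cs_\ell\|\bh\|^2 .
\]
Pinsker's inequality, the Cauchy--Schwarz inequality and \eqref{eq:hop} give
\[
I(X_i;U)\ge\frac12\bbE\bigl\{(\bbE\{X_i|U\})^2\bigr\}
\ge\frac{(\bbE\{X_iU\})^2}{2\,\bbE\{U^2\}}
\ge\frac{c\,p_\ell\|\bh\|^2}{s_\ell}\ge\frac{c|B|}{m_\ell}.
\]
The sum over $i\in\Omega\cap V_\ell$ is at least $c\,m_\ell a_\ell(1-a_{\ell+1})$ for $\ell<D$, and at least $c\,a_D$ for $\ell=D$. These bounds are trivially true if $B$ is empty.

The phases are regular with probability at least $1/2$, independently of the schedule. Averaging over the state and using \eqref{eq:tau},
\begin{equation}\label{eq:F}
F(\Omega)\ge c_1\theta\sum_{\ell=-2}^{D}a_\ell(1-a_{\ell+1})
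\ge c_1\theta\sum_{\ell=-2}^{D}\max\{a_\ell-a_{\ell+1},0\}\ge c_1\theta a .
\end{equation}
The last step uses $a_{D+1}=0$. The constant $c_1$ depends only on $\alpha$.

{\bf Compression loss} - Fix a state in which a hop $\ell<D$ is served. Only the relays in $V_{\ell+1}$ then have outputs that are not erased. Given $X$ and the state, $\hat Y_j$ has variance $\bS_{jj}+1+s_\ell$. Given $Y_j$ as well, only $q_j$ remains. Subadditivity of differential entropy and the Gaussian maximum entropy bound show that this state contributes at most
\[
\sum_{j\in\Omega\cap V_{\ell+1}}\log\Bigl(1+\frac{1+\bS_{jj}}{s_\ell}\Bigr)
\le Cm_\ell\,a\Bigl(\frac1{s_\ell}+\eta\Bigr)
\]
to $W(\Omega)$. This uses only the diagonal bound of Lemma \ref{lem:int}, which holds for all phases. All other states contribute nothing. By \eqref{eq:power} and \eqref{eq:tau},
\begin{equation}\label{eq:W}
W(\Omega)\le C\theta a\sum_{\ell=-2}^{D-1}\Bigl(\frac1{s_\ell}+\eta\Bigr)
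\le C_1\theta a\Bigl(\frac1{s_0}+D\eta\Bigr),
\end{equation}
where $C_1$ depends only on $\alpha$.

We now fix $s_0:=\max\{1,4C_1/c_1\}$. By \eqref{eq:eta}, \eqref{eq:F} and \eqref{eq:W}, we have $F(\Omega)-W(\Omega)\ge c_1\theta a/2$ for large $n$. Give every node of $V_{-2}$ the rate $c_1\theta/(4|V_{-2}|)\ge c_1\theta/(4n)$, and give the relays rate zero. The left side of \eqref{eq:nnc} is $c_1\theta a_{-2}/4\le c_1\theta a/4$, so \eqref{eq:nnc} holds for every $\Omega$. There are $n$ chains, and $n$ is fixed as the block length grows. The probability that any chain is decoded incorrectly therefore tends to zero.

{\bf Power} - A node transmits at level $\ell<D$ only if its cell of that level is active, which has probability at most $\theta/2$. Its expected power per slot is at most
\[
\frac\theta2\sum_{\ell=0}^{D-1}p_\ell+p_D\le\frac{C\theta}n ,
\]
because the $p_\ell$ decrease geometrically and $L_D^\delta\le\theta$ for large $n$. By the law of large numbers, all empirical powers are at most twice this bound with probability tending to one. Some realization of the shared randomness thus has both small error probability and the required power. Fixing it gives a deterministic code.
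\end{IEEEproof}

\begin{thm}\label{thm:ach}
Let $\alpha>2$. W.h.p., and simultaneously for all assignments of destinations by a permutation,
\[
T(n)\ge c\min\Bigl\{n^2P,\ \frac n{\log n}\Bigr\}.
\]
\end{thm}
\begin{IEEEproof}
Apply Lemma \ref{lem:unif} and share time among the $16$ choices of $S$. Every ordered pair of nodes then has rate $c\theta/n$, at average power at most $C_2\theta/n$ per node, where $C_2$ depends only on $\alpha$.

Use this scheme twice. Each source splits its message into $n$ equal pieces, and in the first use it sends one piece to each node. In the second use, each node forwards every piece that it holds to the destination of that piece. The destinations form a permutation, so each ordered pair of nodes carries exactly one piece in each use. Every source obtains rate $c\theta$.

Finally, operate for a fraction $\min\{1,nP/(C_2\theta)\}$ of the time and remain silent otherwise. This meets the power constraint and gives every source the rate $c\min\{\theta,nP\}$. The theorem follows from \eqref{eq:eta} and Lemma \ref{lem:reg}.
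\end{IEEEproof}

{\it Discussion:} The flow bound \eqref{eq:F} telescopes, so it does not deteriorate with the length of the chain. The length enters only through the sum \eqref{eq:W}. Thermal noise contributes a geometric series to that sum, and interference contributes $D\eta=o(1)$. Keeping the interference this small requires a sparse schedule, which is the source of the factor $1/\log n$. When $nP\le1/\log n$, the network has to be idle for most of the time in any case, and the sparse schedule costs nothing. The transmitters and relays never use the phases.

\section{Upper Bound on the Network Capacity}\label{sec:ub}
We cut the square along its vertical midline. Each source that is not its own destination lies on the left, with its destination on the right, with probability $1/4$. Given the permutation, each such event depends on at most two others. The permutation has one fixed point on average, so Chebyshev's inequality shows that w.h.p. at least $n/5$ messages cross from left to right.

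Let $\bH$ be the channel matrix from the left nodes to the right nodes in a slot. Let $\bQ$ be the second moment matrix of the left inputs in that slot, given the whole phase sequence. We write $\langle\cdot\rangle$ for the average over the slots of a code and, under fast fading, over the phases. The power constraint gives $\langle\bQ_{ii}\rangle\le P$. By the cut-set bound \cite{CT},
\begin{equation}\label{eq:cut}
T(n)/5\le\sup\,\bigl\langle\log\det(\bI+\bH\bQ\bH^*)\bigr\rangle ,
\end{equation}
where the supremum is over all such $\bQ$. We bound the right side by treating the receivers near the cut and those far from it separately. For a set $B$ of right nodes, $\bH_B$ denotes the corresponding rows of $\bH$.

{\bf Receivers near the cut} - All distances are at least $n^{-2}$, so $(\bH\bQ\bH^*)_{jj}\le n^{2\alpha+1}\tr\bQ$. Also $\langle\tr\bQ\rangle\le n^2$. Let $E$ be an event with $\langle1_E\rangle=\beta>0$. The inequalities of Hadamard and Jensen give, for any $B$,
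\begin{equation}\label{eq:had}
\bigl\langle1_E\log\det(\bI+\bH_B\bQ\bH_B^*)\bigr\rangle\le|B|\,\beta\log\bigl(1+n^{2\alpha+3}/\beta\bigr).
\end{equation}
Taking $\beta=1$ and all the right nodes yields
\begin{equation}\label{eq:dense}
T(n)\le Cn\log n .
\end{equation}
By Lemma \ref{lem:reg} and \eqref{eq:had}, slots with irregular phases contribute at most $1$ to \eqref{eq:cut}.

Let $B_0$ consist of the right nodes whose cell of level $D$ touches the cut, and let $B_1$ consist of the other right nodes. Then $|B_0|\le2^{D+1}m_D\le C\sqrt{n\log n}$. By Fischer's inequality,
\begin{equation}\label{eq:split}
\log\det(\bI+\bH\bQ\bH^*)\le\log\det(\bI+\bH_{B_0}\bQ\bH_{B_0}^*)+\|\bH_{B_1}\bQ^{1/2}\|_F^2 .
\end{equation}
By \eqref{eq:had}, the first term averages to at most $C\sqrt n\log^{3/2}n$.

{\bf Receivers far from the cut} - A left node and a node of $B_1$ lie in separated cells of level $D$. Assign to each such pair the smallest level $\ell$ at which their cells are separated, so that $2\le\ell\le D$. This gives a decomposition
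\[
\bH_{B_1}=\sum_{\ell=2}^D\bH^{(\ell)},
\]
where $\bH^{(\ell)}$ keeps the entries of the pairs assigned to $\ell$.

The nonzero blocks of $\bH^{(\ell)}$ join separated cells of level $\ell$ whose parents touch. Each block is a submatrix of some $\bH(A,A')$, and each cell occurs in at most $36$ blocks. The norm of $\bH^{(\ell)}$ is therefore at most $36$ times the largest norm of a block. For regular phases, \eqref{eq:reg} gives
\[
\|\bH^{(\ell)}\|^2\le Cm_\ell L_\ell^{-\alpha}=CnL_\ell^{2-\alpha}.
\]
A nonzero column of $\bH^{(\ell)}$ belongs to a left node within distance $2L_\ell$ of the cut. There are at most $4nL_\ell$ such nodes, and their total average power is at most $4nL_\ell P$. If $G$ is the event that the phases are regular, it follows that
\[
\bigl\langle1_G\|\bH^{(\ell)}\bQ^{1/2}\|_F^2\bigr\rangle\le Cn^2PL_\ell^{3-\alpha}.
\]
For $\alpha<3$, Minkowski's inequality now gives
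\begin{equation}\label{eq:far}
\bigl\langle1_G\|\bH_{B_1}\bQ^{1/2}\|_F^2\bigr\rangle^{1/2}
\le C\sqrt{n^2P}\sum_{\ell\ge2}L_\ell^{(3-\alpha)/2}\le C\sqrt{n^2P}.
\end{equation}
Combining \eqref{eq:cut}, \eqref{eq:split} and \eqref{eq:far} with the contribution of the irregular slots, we obtain w.h.p.
\begin{equation}\label{eq:ub}
T(n)\le C\bigl(n^2P+\sqrt n\log^{3/2}n\bigr),\qquad 2<\alpha<3 .
\end{equation}
Comparing this with Theorem \ref{thm:ach} gives the scaling law.

\begin{thm}\label{thm:main}
Under either slow or fast fading, the following hold w.h.p.
\begin{enumerate}
\item If $2<\alpha<3$ and $n^{-3/2}\log^{3/2}n\le P\le1/(n\log n)$, then
\[
c\,n^2P\le T(n)\le C\,n^2P .
\]
In particular, the extended network with power $P_0$ satisfies
\[
c\,P_0\,n^{2-\alpha/2}\le T(n)\le C\,P_0\,n^{2-\alpha/2}.
\]
\item If $\alpha>2$ and $1/(n\log n)\le P\le n$, which includes the dense network, then
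\[
\frac{c\,n}{\log n}\le T(n)\le C\,n\log n .
\]
\end{enumerate}
\end{thm}
\begin{IEEEproof}
The lower bounds are Theorem \ref{thm:ach}. In the first case $n^2P\ge\sqrt n\log^{3/2}n$, so \eqref{eq:ub} gives the upper bound. The extended network has $P=P_0n^{-\alpha/2}$ with $1<\alpha/2<3/2$, which lies in the stated range for large $n$. In the second case the upper bound is \eqref{eq:dense}.
\end{IEEEproof}

{\it Discussion:} For $2<\alpha<3$, both bounds are determined by the longest hops. The energy spent by the strategy and the power received across the cut are each geometric series over the levels, dominated by the top level. This is why no logarithm survives. The upper bound allows full duplex operation and noncausal CSI at every node, so neither changes the order of the capacity of the extended network.

The second part of Theorem \ref{thm:main} is not tight. With slow fading, or without CSI at the transmitters, it reduces the gap for the dense network from $e^{\Theta(\sqrt{\log n})}$ to order $\log^2n$. It does not decide whether linear scaling is achievable in those settings. With fast fading and global transmitter CSI, the rate of \cite{Niesen} for the dense network is higher than ours.

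\section{Conclusion}\label{sec:conc}
We showed that the capacity of the random extended network with independent phases is $\Theta(n^{2-\alpha/2})$ for $2<\alpha<3$. The subpolynomial loss of hierarchical cooperation is thus a property of that scheme and not of the network. It is removed by compressing and forwarding along a chain of shrinking clusters, with quantization at the signal level and decoding only at the destination. The same strategy achieves order $n/\log n$ in the dense network.

The exact order for the dense network with fixed channels remains open, as do the endpoints $\alpha=2$ and $\alpha=3$. We have not addressed delay or decoding complexity. Like the earlier results on hierarchical cooperation, ours rely on independent phases, an assumption whose physical limits are discussed in \cite{FMM}.

\end{document}
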